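\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\pp{\mathcal{P}}
\def\mm{\mathcal{M}}
\def\kk{\mathcal{K}}
\def\ff{\mathcal{F}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\RR{\mathsf{R}}
\def\LL{\mathsf{L}}
\def\sg{\mathrm{sg}}
\def\ve{\varepsilon}

\title{The law of the shortest separating cycle and a sharp isoperimetric
inequality in the uniform infinite planar quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the distribution of the minimal length $L(R)$ of a cycle that
separates the ball of radius $R$ from infinity in the uniform infinite planar
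quadrangulation. For each $R$, its generating function is an explicit rational
function. The probability that $L(R)\leq\ve R$ is of order $\ve^2$, and $L(R)/R$
converges in distribution to the sum of two independent standard exponential
variables. We also prove an integral test which decides what logarithmic
corrections are needed in the isoperimetric inequality for sets containing the
root. The critical correction is $(\log|A|)^{-1/2}$. Finally, we obtain the law
of the length of the shortest separating cycle in the Brownian plane, and we show
that its analog in the infinite-volume Brownian disk has a Rayleigh law, as
conjectured by Bouttier, Guitter and Miermont.
\end{abstract}

\section{Introduction}

The uniform infinite planar quadrangulation (UIPQ) is the local limit of large
uniform rooted quadrangulations of the sphere. It was constructed by Krikun
\cite{Kr}, after the work of Angel and Schramm \cite{AS} on triangulations, and
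its scaling limit is the Brownian plane of Curien and Le Gall \cite{plane}. This
paper is about the bottlenecks of the UIPQ, that is, the short cycles that
enclose a large neighborhood of the root.

Write $\pp$ for the UIPQ and $\rho$ for its root vertex. For an integer $R\geq1$,
the ball $B_R$ is the union of the faces having a vertex at graph distance at
most $R-1$ from $\rho$. Let $L(R)$ be the minimal length of a cycle of $\pp$ that
avoids $B_R$ and meets every path from $B_R$ to infinity. This is an even
integer, since $\pp$ is bipartite. Krikun showed that $L(R)$ is at most of order
$R$ and conjectured that this is the right order. Le Gall and Leh\'ericy
\cite{LL} proved the conjecture, in the form
\[
\P(L(R)\leq\ve R)\leq C_\delta\,\ve^\delta\quad\hbox{for every }\delta<2,
\qquad \P(L(R)\geq aR)\leq Ce^{-\lambda a},
\]
with unspecified constants. They bounded the first probability below by a
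multiple of $\ve^3$ for large $R$, and predicted that its true order is $\ve^2$,
possibly with logarithmic corrections. Riera \cite{Rie} later proved upper and
lower bounds of order $\ve^2$ for the corresponding probability in the Brownian
plane. To our knowledge, the discrete bounds have not been improved, and the law
of the minimal length was not known in either setting. Our first theorem gives
this law for every $R$.

\begin{theorem}\label{main}
For every integer $R\geq1$ and every $z\in[0,1]$,
\begin{equation}\label{exact}
\E\big[z^{L(R)/2}\big]=
\frac{4z\,\big((R+2)^2z^2-8(R+2)(R+3)z+4(R+3)(4R+9)\big)}
{\big((R+2)^2z^2-(R+2)(5R+12)z+4(R+3)^2\big)^2}.
\end{equation}
Moreover:
\begin{itemize}
\item[{\rm(i)}] We have $\P(L(R)\leq\ve R)\leq\ve^2$ for every $\ve>0$, and
$\P(L(R)\leq\ve R)\geq\ve^2/100$ if $2/R\leq\ve\leq1$.
\item[{\rm(ii)}] For every even integer $\ell\geq0$,
\[
\Big(1+\frac{\ell}{R+3}\Big)e^{-\ell/(R+1)}\leq\P(L(R)>\ell)\leq
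\Big(1+\frac{\ell}{R+3}\Big)e^{-\ell/(R+3)}.
\]
In particular, $L(R)/R$ converges in distribution as $R\to\infty$ to the law with
density $ae^{-a}$ on $(0,\infty)$.
\end{itemize}
\end{theorem}

Thus there is no logarithmic correction in the lower tail. The condition
$\ve\geq2/R$ in (i) is necessary because $L(R)\geq2$.

The formula becomes simpler if the ball is defined through its vertices. For an
integer $d\geq1$, let $\Lambda(d)$ be the minimal length of a cycle that
surrounds $\rho$ and visits only vertices at distance at least $d$ from $\rho$.

\begin{proposition}\label{negbin}
For all integers $d,k\geq1$,
\[
\P(\Lambda(d)=2k)=\frac{4k\,d^{\,k-1}}{(d+2)^{k+1}}.
\]
\end{proposition}

The proofs combine two tools. The first one is the enumeration of maps with two
boundaries according to the length of their shortest separating cycle, which is
due to Bouttier and Guitter \cite{BG14} and was developed by Bouttier, Guitter
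and Miermont \cite{BGM22,BGM24}. It gives the law of this length in the UIPQ with
a general boundary of fixed size. The second one is a decomposition in layers, a
variant of the skeleton decomposition used in \cite{Kr,LL}. We arrange it so that
the part of $\pp$ lying outside a ball is exactly a UIPQ with a general boundary,
whose size has an explicit law. The same change of variable simplifies both
computations, and this is why the final formulas are so short.

\medskip
We turn to isoperimetric inequalities. As in \cite{LL}, let $\kk$ be the family
of simply connected sets that contain $\rho$ and are finite unions of closed
faces of $\pp$. For $A\in\kk$, we write $|A|$ for the number of faces in $A$ and
$|\partial A|$ for the number of edges in its boundary. It is proved in \cite{LL}
that $|\partial A|$ is at least a random constant times
$|A|^{1/4}(\log|A|)^{-3/4-\delta}$, and it is suggested there that $3/4$ should
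be replaced by $1/2$. Riera \cite{Rie} found the optimal correction in the
Brownian plane, in the form of an integral test. Leh\'ericy \cite{Leh} obtained
related bounds for bottlenecks of finite quadrangulations. We prove that Riera's
test also holds in the UIPQ.

\begin{theorem}\label{iso}
Let $h:[0,\infty)\to(0,\infty)$ be nondecreasing. Almost surely,
\[
\inf_{A\in\kk}\ \frac{|\partial A|}{|A|^{1/4}}\;h(\log|A|)
\quad
\begin{cases}
>0&\hbox{if }\ \sum_{m\geq1}h(m)^{-2}<\infty,\\[1mm]
=0&\hbox{if }\ \sum_{m\geq1}h(m)^{-2}=\infty.
\end{cases}
\]
\end{theorem}

So the inequality of \cite{LL} holds with the exponent $\frac12+\delta$ for every
$\delta>0$, and fails with the exponent $\frac12$. At a fixed scale, we have the
following two-sided estimate.

\begin{proposition}\label{profile}
There are constants $c,C>0$ such that, for all real $\ell\geq4$ and $n\geq\ell^4$,
\[
c\,\frac{\ell^2}{\sqrt n}\leq
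\P\big(\hbox{there exists }A\in\kk\hbox{ with }|\partial A|\leq\ell
\hbox{ and }|A|\geq n\big)\leq C\,\frac{\ell^2}{\sqrt n}.
\]
The upper bound holds for all $\ell>0$ and $n\geq1$.
\end{proposition}

Our proof does not go through the Brownian plane, and it uses no estimate on the
volume of balls. We explore $\pp$ along nested cycles of lengths $2,4,6,\ldots$,
each of which is shorter than all other cycles enclosing it. The volumes
discovered at the successive steps turn out to be independent, with explicit
Laplace transforms (Proposition \ref{explo}).

\medskip
Our last result concerns the continuous models. In the Brownian plane, let
$\LL(r)$ be the infimum of the lengths of Jordan curves that separate the closed
ball of radius $r$ around the root from infinity. The infinite-volume Brownian
disk $\D_z$ with perimeter $z$ was introduced in \cite{BMR}. We use the
normalization of \cite{LR}.

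\begin{theorem}\label{cont}
Let $a,r,z>0$.
\begin{itemize}
\item[{\rm(i)}] In the Brownian plane, $\P(\LL(r)>ar)=(1+a)e^{-a}$.
\item[{\rm(ii)}] The infimum $X_z$ of the lengths of non-contractible loops of
$\D_z$ satisfies $\P(X_z>a)=\exp(-a^2/(6z))$.
\end{itemize}
\end{theorem}

Part (i) replaces the tail bounds of \cite[Theorem 1]{Rie} by an exact formula.
The Rayleigh law in (ii) was conjectured in \cite[Remark 6.12]{BGM22}.

Section \ref{sec:prelim} contains the facts that we need about maps with
boundaries. Theorem \ref{main} and Proposition \ref{negbin} are proved in Section
\ref{sec:law}, Theorem \ref{iso} and Proposition \ref{profile} in Section
\ref{sec:iso}, and Theorem \ref{cont} in Section \ref{sec:cont}. The enumeration
of layers, which is stated at the end of Section \ref{sec:prelim}, is carried out
in the Appendix.

\section{Preliminaries}\label{sec:prelim}

All infinite maps below have one end, and are drawn in the plane so that every
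compact set meets finitely many faces. Cycles are simple, and may have length
$2$. A cycle \emph{surrounds} a set if this set lies in the bounded component of
its complement. A closed walk with nonzero winding number around a point contains
a cycle surrounding that point. The letters $c,C$ denote positive numerical
constants that may change from line to line.

\subsection{Quadrangulations with a boundary}

A quadrangulation with a boundary is a rooted planar map in which all faces have
degree $4$, except possibly the root face $f_0$, which lies to the right of the
root edge. The contour of $f_0$ need \emph{not} be simple. If its length is $2p$,
we call $p$ the half-perimeter. The one-vertex map has $p=0$. The other faces are
called inner faces, and $|m|$ denotes the number of inner faces of $m$. We color
the vertices properly in black and white, with the root vertex black.

The following facts can be found in \cite{BG09,CM}. For $p\geq1$, the number of
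such maps with half-perimeter $p$ and $n$ inner faces is equivalent as
$n\to\infty$ to
\begin{equation}\label{kappa}
\frac{\kappa_p}{2\sqrt\pi}\,12^n\,n^{-5/2},\qquad\hbox{where }
\kappa_p=p\binom{2p}{p}2^p.
\end{equation}
A uniform map in this set converges locally to a one-ended map $\pp_p$, the UIPQ
with a general boundary of length $2p$. Opening the root edge of $\pp$ into a
face of degree $2$ gives $\pp_1$, and we identify these two maps. Let $W_p$ be
the sum of $12^{-|m|}$ over finite maps $m$ with half-perimeter $p$. Then, for
$0\leq s<1$,
\begin{equation}\label{W}
W:=\sum_{p\geq0}W_p\,y(s)^p=\frac{(1+s)(3-s)}{3},\qquad\hbox{where }
y(s)=\frac{s}{2(1+s)^2}.
\end{equation}

An \emph{annular quadrangulation} is a finite rooted planar map with a root face
$f_0$ and a second distinguished (unrooted) face $f_1$, both of even degree, all
other faces being inner faces of degree $4$. When the contour of $f_1$ is simple
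we call $f_1$ the \emph{hole}. Suppose that $e$ is such a map, with $\deg f_0=2q$
and a hole of degree $2p$, and fix a corner of the hole. Any quadrangulation $m$
with half-perimeter $p$ can be glued into the hole, with its root at this corner.
We denote the result by $e\cup m$. The pair $(e,e\cup m)$ determines $m$, and
\eqref{kappa} yields the spatial Markov property (see \cite{Budd,Cur}): for every
measurable set $H$ of infinite maps,
\begin{equation}\label{markov}
\P(\pp_q=e\cup m\hbox{ for some }m\in H)
=12^{-|e|}\,\frac{\kappa_p}{\kappa_q}\;\P(\pp_p\in H).
\end{equation}
This holds for any choice of the corner of the hole.

\subsection{Regions and tight boundaries}

Consider an infinite quadrangulation with a boundary, or an annular
quadrangulation. A cycle is called \emph{separating} if it separates $f_0$ from
infinity, respectively from $f_1$. A \emph{region} is a finite set $A$ of faces
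that contains $f_0$, and does not contain $f_1$ in the annular case. Let
$\partial A$ be the set of edges having exactly one side in $A$, and let $b(A)$
be its cardinality, which is even and positive. Checking edge by edge, we have
\begin{equation}\label{submod}
b(A\cap A')+b(A\cup A')\leq b(A)+b(A').
\end{equation}
The next lemma is the usual uncrossing argument for minimal cuts. The lattice
structure of minimal separating cycles also plays a key role in \cite{BGM22}.

\begin{lemma}\label{uncross}
{\rm(a)} Let $B$ be a region that is connected in the dual graph. Among the
regions containing $B$, those that minimize $b$ form a family stable under union
and intersection. The boundary of each of them is a separating cycle.

{\rm(b)} Let $A_*$ be a region such that $b(A')\geq b(A_*)$ for every region
$A'\supset A_*$. Then $b(A\cap A_*)\leq b(A)$ for every region $A$. If moreover
$b(A')>b(A_*)$ whenever $A'\supsetneq A_*$, then $b(A\cap A_*)<b(A)$ unless
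$A\subset A_*$.
\end{lemma}

\begin{proof}
Part (b) and the first assertion of (a) follow from \eqref{submod}. A minimizer
$A$ is connected in the dual graph, since otherwise we could decrease $b$ by
deleting a component not containing $B$. Its complement is connected too, since
otherwise we could add to $A$ a finite component not containing $f_1$. By planar
duality, $\partial A$ is a cycle.
\end{proof}

The \emph{separating girth} $\sg(M)$ of the map $M$ is the minimum of $b$ over
all regions. By the lemma, it is also the minimal length of a separating cycle.
The face $f_0$ is \emph{tight} if $\sg(M)=\deg f_0$, and \emph{strictly tight} if
in addition $\{f_0\}$ is the only region achieving the minimum. For infinite $M$,
we then say that $M$ itself is tight, or strictly tight. The same definitions
apply to $f_1$, with $\{f_0\}$ replaced by the set of all faces other than $f_1$.
By Lemma \ref{uncross}(a), a tight face has a simple contour.

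\subsection{Enumeration}

We use three known generating functions, in which each inner face has weight
$g\in(0,1/12]$. Define $\RR$ and $x\in(0,1]$ by
\[
\RR=\frac{2}{1+\sqrt{1-12g}},\qquad x+\frac1x+1=\frac{1}{g\RR^2}.
\]
\begin{itemize}
\item[(E1)] For $1\leq k\leq p$, the annular quadrangulations with $\deg f_0=2p$
and a strictly tight face $f_1$ of degree $2k$ are called \emph{trumpets}. Their
generating function is $\binom{2p}{p+k}\RR^{p-k}$. See \cite[Section 9.3]{BG14}
and \cite[Section 2.2]{BGM24}.
\item[(E2)] For $k\geq1$, the annular quadrangulations in which $f_0$ and $f_1$
are both tight of degree $2k$ have generating function $\RR^{2k}$. See
\cite[Section 9.3]{BG14} and \cite[Section 2.3]{BGM24}.
\item[(E3)] For $i\geq1$, consider the quadrangulations with half-perimeter $i$
in which the root vertex is at distance $i$ from the vertex reached after $i$
steps along the contour. By \cite[Section 2.3]{BG08}, their generating function
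is
\[
Z_i=\RR^i\,\frac{(1-x)(1-x^{i+3})}{(1-x^3)(1-x^{i+1})},
\]
understood as a limit when $x=1$.
\end{itemize}

\subsection{The separating girth of the UIPQ with a boundary}

The following lemma is an infinite-volume form of the trumpet decomposition of
\cite{BG14,BGM22,BGM24}. Separating girths of large finite annular maps are
studied in \cite[Section 6]{BGM22}.

\begin{lemma}\label{girth}
For $1\leq k\leq p$,
\[
\P(\sg(\pp_p)=2k)=\frac{2k\binom{2p}{p+k}}{p\binom{2p}{p}}.
\]
Consequently, for $k\geq1$ and $0\leq s<1$,
\begin{equation}\label{girth-gf}
\sum_{p\geq1}\frac{\kappa_p}{2p}\,y(s)^p\;\P(\sg(\pp_p)=2k)=s^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_*$ be the smallest region of $\pp_p$ minimizing $b$. Cutting along
$\partial A_*$, we get $\pp_p=e\cup m$, where $e$ is a trumpet and $m$ is tight.
Conversely, glue a tight map $m$ into a trumpet $e$ with a hole of degree $2k$,
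and let $A_*$ be the set of faces coming from $e$. By Lemma \ref{uncross}(b),
every region $A$ satisfies $b(A)\geq b(A\cap A_*)\geq2k$, and $b(A)=2k$ forces
$A\supset A_*$. So $A_*$ is the smallest minimizer. Let $t_k$ be the probability
that $\pp_k$ is tight. From \eqref{markov} and (E1) with $g=1/12$, $\RR=2$, we
get
\[
\P(\sg(\pp_p)=2k)=\binom{2p}{p+k}2^{p-k}\,\frac{\kappa_k}{\kappa_p}\,t_k
=\frac{\binom{2p}{p+k}}{p\binom{2p}{p}}\;k\binom{2k}{k}t_k.
\]
For every $p$, these probabilities add up to $1$. This triangular system
determines the numbers $k\binom{2k}{k}t_k$. Its solution is $2k$, because the sum
over $1\leq k\leq p$ of
\[
2k\binom{2p}{p+k}=(p+k)\binom{2p}{p+k}-(p+k+1)\binom{2p}{p+k+1}
\]
equals $(p+1)\binom{2p}{p+1}=p\binom{2p}{p}$. Finally, the left side of
\eqref{girth-gf} is $\sum_p\frac kp\binom{2p}{p+k}t^p$ with $t=s/(1+s)^2$, which
is $s^k$ by Lagrange inversion.
\end{proof}

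\subsection{Layers}\label{sec:layers}

Let $M$ be an infinite quadrangulation with a boundary. We mark some vertices
according to one of two rules. Under \emph{rule I}, we mark the black vertices
incident to $f_0$. Under \emph{rule II}, we mark all vertices incident to $f_0$.
Delete the marked vertices, and let $M'$ be the infinite component of the
remaining graph. The marked vertices and $f_0$ form a connected set, and every
discarded finite component is adjacent to a marked vertex. Hence all that was
removed lies in a single face of $M'$, which we take as its root face. Cutting
along the contour of that face gives $M=e\cup M'$, where the annular
quadrangulation $e$ has two properties:
\begin{itemize}
\item[$\bullet$] no marked vertex lies on the hole;
\item[$\bullet$] every edge that is incident to a vertex of the hole, without
being an edge of the hole, has a marked endpoint.
\end{itemize}
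We call any annular quadrangulation with a hole that has these properties a
\emph{layer} (for the rule under consideration). Conversely, if $M=e\cup m$ with
$e$ a layer and $m$ infinite, then $m$ contains no marked vertex and all edges
leaving $m$ end at marked vertices, so that $M'=m$.

Let $E(q,p)$ be the sum of $12^{-|e|}$ over layers with $\deg f_0=2q$ and
$\deg f_1=2p$. By \eqref{markov}, if $M=\pp_q$, then $M'$ has half-perimeter $p$
with probability $E(q,p)\kappa_p/\kappa_q$. Given this, $M'$ is distributed as
$\pp_p$, provided that its root is chosen as a function of the layer.

For $0\leq s<1$, set
\begin{equation}\label{mpm}
m_\pm=\frac{\sqrt{12-3s}\pm\sqrt s}{2},\qquad s_\pm=m_\pm^{-2}.
\end{equation}
We have $m_\pm>1$, $\;m_+-m_-=\sqrt s$, $\;m_+m_-=3-s$ and $m_+^2+m_-^2=6-s$.

\begin{lemma}\label{layers}
For $p\geq1$ and $0\leq s<1$,
\[
\sum_{q\geq1}\frac pq\,E(q,p)\,y(s)^q=G_p(s)-G_p(0),
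\]
where $G_p(s)=y\big(\frac{1+s}{3-s}\big)^p$ under rule I, and
$G_p(s)=y(s_+)^p+y(s_-)^p$ under rule II.
\end{lemma}

The proof is given in the Appendix.

\section{The law of the size of the separating cycle}\label{sec:law}

A cycle may block all paths of the graph from $B_R$ to infinity without
surrounding $B_R$. We first check that this does not affect the minimal length.

\begin{lemma}\label{twodef}
$L(R)$ is the minimal length of a cycle surrounding $B_R$.
\end{lemma}

\begin{proof}
A cycle surrounding $B_R$ meets all paths from $B_R$ to infinity. Conversely, let
$\gamma$ be a closed walk of length $\ell$ that avoids $B_R$ and meets all these
paths. Since $B_R$ is connected, it is enough to find a cycle of length at most
$\ell$ that avoids $B_R$ and surrounds $\rho$. We may assume that $\gamma$
contains no cycle surrounding $\rho$.

Let $S$ be the finite component containing $B_R$ of the graph obtained by
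deleting the vertices of $\gamma$. Let $N$ be the infinite component of the graph
obtained from $\pp$ by deleting $S$. The contour of the face of $N$ containing
$S$ winds once around $\rho$. The corners of this face that receive an edge from
$S$ belong to vertices of $\gamma$. Since the faces of $\pp$ are quadrangles,
these corners cut the contour into pieces of length at most $2$. Close each piece
by a path in $\gamma$ of length at most $\ell/2$. The winding numbers of the
resulting closed walks add up to $\pm1$, so one of them contains a cycle
surrounding $\rho$. This cycle avoids $S$, and its length is an even integer not
exceeding $2+\ell/2$, hence is at most $\ell$.
\end{proof}

For $0\leq s<1$, say that a random map has law $\mu_s$ if its half-perimeter
equals $p$ with probability
\[
\pi_s(p)=(1-s)^2\,\frac{\kappa_p}{2p}\,\frac{d}{ds}\,y(s)^p,\qquad p\geq1,
\]
and if, given this, it is distributed as $\pp_p$. Differentiating
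\eqref{girth-gf} shows that $\pi_s$ is a probability distribution and that, under
$\mu_s$,
\begin{equation}\label{girth-mu}
\P(\sg=2k)=(1-s)^2\,k\,s^{k-1}.
\end{equation}
Note that $\mu_0$ is the law of $\pp_1$. If $M$ has law $\mu_s$, Lemma
\ref{layers} shows that $M'$ has half-perimeter $p$ with probability
\begin{equation}\label{onestep}
\sum_{q\geq1}\pi_s(q)\,E(q,p)\,\frac{\kappa_p}{\kappa_q}
=(1-s)^2\,\frac{\kappa_p}{2p}\,G_p'(s).
\end{equation}
Termwise differentiation is legitimate here and below, because we deal with power
series inside their disks of convergence.

\begin{proof}[Proof of Proposition \ref{negbin}]
Set $M_0=\pp_1$. For $d\geq1$, let $M_d$ be the infinite component of the
subgraph induced by the vertices at distance at least $d$ from $\rho$. Its root
face is the one containing $\rho$. A vertex of $M_d$ is incident to this face if
and only if it is incident to a face of $\pp$ having a vertex at distance less
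than $d$. In other words,
\begin{equation}\label{bdry}
\hbox{the boundary vertices of $M_d$ are the vertices of $M_d$ that belong to
$B_d$.}
\end{equation}
Their distances to $\rho$ alternate between $d$ and $d+1$ along the contour, and
they include all vertices of $M_d$ at distance $d$. If we root $M_d$ at a vertex
at distance $d$, it follows that $M_{d+1}=M_d'$ under rule I. This is also true
for $d=0$.

Let $\tilde s=(1+s)/(3-s)$. Since $(1-s)^2\,d\tilde s/ds=(1-\tilde s)^2$, the
right side of \eqref{onestep} under rule I is $\pi_{\tilde s}(p)$. If
$s=d/(d+2)$, then $\tilde s=(d+1)/(d+3)$. By induction,
\begin{equation}\label{lawMd}
M_d\hbox{ has law }\mu_{d/(d+2)}.
\end{equation}
The cycles in the definition of $\Lambda(d)$ are exactly the separating cycles of
$M_d$. So $\Lambda(d)=\sg(M_d)$, and the proposition follows from
\eqref{girth-mu}.
\end{proof}

We record three consequences. For integers $d\geq1$, $k\geq0$ and real
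$\ell\geq0$,
\begin{equation}\label{tails}
\P(\Lambda(d)>2k)=\Big(1+\frac{2k}{d+2}\Big)\Big(\frac{d}{d+2}\Big)^k,
\qquad \P(\Lambda(d)\leq\ell)\leq\frac{\ell^2}{d^2},
\qquad \E[\Lambda(d)^2]\leq Cd^2.
\end{equation}
The second one comes from $\P(\Lambda(d)=2j)\leq4j/d^2$ and
$\sum_{j\leq k}4j\leq4k^2$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{bdry} and Lemma \ref{twodef}, we have $L(R)=\sg(M_R')$, where $M_R'$ is
obtained from $M_R$ by rule II. We use \eqref{lawMd} and \eqref{onestep}, and
then \eqref{girth-gf} at the two points $s_+$ and $s_-$. This gives
\[
\P(L(R)=2k)=(1-s)^2\,\frac{d}{ds}\big(s_+^k+s_-^k\big)
\qquad\hbox{at }s=\frac{R}{R+2}.
\]
By the identities following \eqref{mpm},
\[
\sum_{k\geq1}z^k(s_+^k+s_-^k)=\frac{z}{m_+^2-z}+\frac{z}{m_-^2-z}
=\frac{z(6-s-2z)}{z^2-(6-s)z+(3-s)^2}.
\]
Differentiating in $s$, we get
\[
\E\big[z^{L(R)/2}\big]=(1-s)^2\,
\frac{z\,\big(z^2-4(3-s)z+(3-s)(9-s)\big)}{\big(z^2-(6-s)z+(3-s)^2\big)^2},
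\]
which is \eqref{exact} when $s=R/(R+2)$.

The ball $B_R$ contains all vertices at distance at most $R$, and none at
distance greater than $R+1$. Therefore
\[
\Lambda(R+1)\leq L(R)\leq\Lambda(R+2).
\]
Part (ii) follows from \eqref{tails}, since $\log\frac{R+3}{R+1}\leq\frac2{R+1}$
and $\log\frac{R+4}{R+2}\geq\frac2{R+3}$. The upper bound in (i) is also
contained in \eqref{tails}. For the lower bound, let $k=\lfloor\ve R/2\rfloor$.
Then $1\leq k\leq R/2$, $k\geq\ve R/4$ and $R+4\leq3R$. By Proposition
\ref{negbin},
\[
\P(L(R)\leq\ve R)\geq\P(\Lambda(R+2)\leq2k)\geq
\frac{2k(k+1)}{(R+4)^2}\Big(\frac{R+2}{R+4}\Big)^{k}
\geq\frac{\ve^2}{36\,e}\geq\frac{\ve^2}{100}.\qedhere
\]
\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

\subsection{An exploration by tight cycles}

We work in $\pp_1$. Since $\Lambda(d)\to\infty$ a.s.\ by \eqref{tails}, there are
a.s.\ finitely many separating cycles of any given length. Each family of
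minimizers in Lemma \ref{uncross}(a) thus has a largest element.

We define regions $A_1\subset A_2\subset\cdots$ such that $\partial A_k$ is a
cycle of length $2k$ and $b(A)>2k$ for every region $A\supsetneq A_k$. Let $A_1$
be the largest region with $b=2$. Given $A_k$, let $D_k$ be the distance from
$\rho$ to $\partial A_k$. Select an edge of $\partial A_k$ with an endpoint at
distance $D_k$, by a fixed rule depending only on the map inside $\partial A_k$.
Let $\phi_k$ be the face outside $A_k$ that is incident to this edge. Then
$b(A_k\cup\{\phi_k\})\leq2k+2$, so the minimum of $b$ over regions containing
$A_k\cup\{\phi_k\}$ is exactly $2k+2$. We let $A_{k+1}$ be the largest minimizer.
This is similar to a peeling exploration \cite{Ang,Budd}, in which the filling of
finite holes is replaced by the passage to the outermost shortest enclosing
cycle.

The part of $\pp_1$ outside $\partial A_k$, rooted at the selected edge, is a
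strictly tight map with half-perimeter $k$. We call it the \emph{exterior} of
$A_k$. Let $\ff_k$ be the $\sigma$-field generated by $A_1,\ldots,A_k$, viewed as
maps with a hole. Counting only inner faces, set $v_0=|A_1|$ and
$v_k=|A_{k+1}|-|A_k|$. For $k\geq2$, closing the face $f_0$ turns $A_k$ into an
element of $\kk$ with boundary size $2k$.

\begin{lemma}\label{dist}
For $d,k\geq1$, we have $D_k\geq d$ if and only if $\Lambda(d)\leq2k$.
\end{lemma}

\begin{proof}
If $D_k\geq d$, the cycle $\partial A_k$ shows that $\Lambda(d)\leq2k$. For the
converse, we claim that every region $A$ containing $\phi_1,\ldots,\phi_{i-1}$
satisfies $b(A)\geq2i$. This is clear for $i=1$. If it holds for $i$ and $A$ also
contains $\phi_i$, then $b(A)>b(A\cap A_i)\geq2i$ by Lemma \ref{uncross}(b), and
so $b(A)\geq2i+2$. This proves the claim. Now suppose that $D_k<d$. The sequence
$(D_i)$ is nondecreasing, so each of $\phi_1,\ldots,\phi_k$ has a vertex at
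distance less than $d$. These faces are enclosed by any cycle in the definition
of $\Lambda(d)$, whence $\Lambda(d)\geq2k+2$.
\end{proof}

\begin{proposition}\label{explo}
For every $k\geq1$, the exterior of $A_k$ is independent of $\ff_k$ and is
distributed as $\pp_k$ conditioned to be strictly tight. The variable $v_k$ is
independent of $\ff_k$, so that $v_0,v_1,\ldots$ are independent. For
$\lambda>0$, set $\delta=\sqrt{1-e^{-\lambda}}$ and define $\theta>0$ by
$\cosh\theta=(1+2\delta)/(1-\delta)$. Then
\begin{equation}\label{laplace}
\E[e^{-\lambda v_0}]=\frac{1}{(1+\delta)^2},\qquad
\E[e^{-\lambda v_k}]=\frac{1}{1+\delta}\;
\frac{(k+1)\sinh(k\theta)}{k\,\sinh((k+1)\theta)}\quad(k\geq1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: independence.} Let $e$ be one of the maps counted in (E2) for
$k=1$. By Lemma \ref{uncross}(b), we have $A_1=e$ if and only if $\pp_1=e\cup m$
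with $m$ strictly tight. By \eqref{markov}, the first assertion holds for $k=1$,
and $\P(A_1=e)$ is proportional to $12^{-|e|}$. With $g=e^{-\lambda}/12$ we have
$\RR=2/(1+\delta)$, and (E2) gives the formula for $v_0$.

Call \emph{$k$-shell} an annular quadrangulation in which $f_0$ is strictly tight
of degree $2k$, $\deg f_1=2k+2$, and the face $\phi$ on the other side of the
root edge is an inner face. In a $k$-shell, every region other than $\{f_0\}$ has
$b\geq2k+2$. Hence $\{f_0,\phi\}$ and the set of all faces other than $f_1$ both
minimize $b$ among regions containing $\phi$. By Lemma \ref{uncross}(a), both are
bounded by cycles of length $2k+2$. In particular $f_1$ is a hole.

The part of $\pp_1$ between $\partial A_k$ and $\partial A_{k+1}$ is a $k$-shell.
Conversely, let $e$ be a $k$-shell and let $m$ be strictly tight with
half-perimeter $k+1$. By Lemma \ref{uncross}(b), a region of $e\cup m$ that is
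not contained in $e$ has $b>2k$, and has $b>2k+2$ if it contains $\phi$. So
$e\cup m$ is strictly tight, and one step of the exploration in $e\cup m$
discovers exactly $e$. Assume that the first assertion holds for $k$. Then
\eqref{markov} shows that the conditional probability, given $\ff_k$, that the
next shell is $e$ and that the exterior of $A_{k+1}$ belongs to $H$ is a constant
multiple of
\[
12^{-|e|}\;\P(\pp_{k+1}\in H\hbox{ and }\pp_{k+1}\hbox{ is strictly tight}).
\]
All independence assertions follow by induction. We also get
$\E[(12g)^{v_k}]=\Xi_k(g)/\Xi_k(1/12)$, where $\Xi_k$ is the generating function
of $k$-shells.

\smallskip
\emph{Step 2: counting shells.} Let $\mathbb A$ be the set of annular
quadrangulations with two tight faces of degree $2k+2$. In such a map, let
$\omega$ be the path formed by the first three edges of the contour of $f_0$.
Call a region $A$ \emph{pinned} if $b(A)=2k+2$ and $\omega\subset\partial A$. The
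region $\{f_0\}$ is pinned, and a union of pinned regions is pinned. Let
$\mathbb A^*$ be the set of maps in $\mathbb A$ with no pinned region other than
$\{f_0\}$.

Given a map in $\mathbb A$, draw a new root edge inside $f_0$ between the ends of
$\omega$. This creates a quadrangle $\phi$ and a root face of degree $2k$. The
new regions containing $\phi$ correspond to the old regions $A$, with the same
value of $b$. Removing $\phi$ from such a region changes $b$ by $2j-2$, where $j$
is the number of edges of $\omega$ not in $\partial A$. Thus the new map is a
$k$-shell if and only if the old one is in $\mathbb A^*$. By Step 1, every
$k$-shell arises in this way. So $\mathbb A^*$ has generating function $\Xi_k/g$.

Now cut a map of $\mathbb A$ along the boundary of its largest pinned region. The
piece containing $f_1$ belongs to $\mathbb A^*$. The other piece is a map of
$\mathbb A$ whose two boundaries both contain $\omega$. Conversely, gluing two
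such pieces with their paths $\omega$ matched gives a map of $\mathbb A$, by
Lemma \ref{uncross}(b), and its largest pinned region is bounded by the gluing
line. When both boundaries contain $\omega$, every separating cycle contains
$\omega$, and tightness means that every path between the ends of $\omega$ that
avoids its edges has length at least $2k-1$. Erasing $\omega$ therefore gives a
bijection with the maps of (E3) for $i=2k-1$. By (E2), we conclude that
$\RR^{2k+2}=Z_{2k-1}\,\Xi_k/g$. Using $g\RR^2(1+x+x^2)=x$, we find
\[
\Xi_k(g)=\RR\,x\,\frac{1-x^{2k}}{1-x^{2k+2}},\qquad
\Xi_k(1/12)=\frac{2k}{k+1}.
\]
For $g=e^{-\lambda}/12$, we have $g\RR^2=\frac{1-\delta}{3(1+\delta)}$ and hence
$x=e^{-\theta}$. This gives \eqref{laplace}.
\end{proof}

\begin{lemma}\label{vk}
For $k\geq0$ and $n\geq1$, we have $\E[v_k\wedge n]\leq C(k+1)\sqrt n$. For
$k\geq1$ and $n\geq k^4$, we have $\P(v_k\geq n)\geq ck/\sqrt n$.
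\end{lemma}

\begin{proof}
Let $\psi(t)=\log(\sinh t/t)$. For $k\geq1$, \eqref{laplace} reads
\[
-\log\E[e^{-\lambda v_k}]=\log(1+\delta)+\psi((k+1)\theta)-\psi(k\theta).
\]
For $\lambda\in(0,1]$, both $\delta$ and $\theta^2$ lie between $c\sqrt\lambda$
and $C\sqrt\lambda$. Moreover $\psi'(t)\leq t/3$, and $\psi'(t)/t$ is bounded
away from $0$ on bounded intervals. It follows that
\[
\E[1-e^{-\lambda v_k}]\leq C(k+1)\sqrt\lambda\quad(\lambda\leq1),\qquad
\E[1-e^{-\lambda v_k}]\geq ck\sqrt\lambda\quad(\lambda\leq k^{-4}).
\]
The first bound is also true for $k=0$. Since $t\wedge1\leq2(1-e^{-t})$, taking
$\lambda=1/n$ gives the first assertion. Next, apply the inequality
$1-e^{-\lambda v}\leq\lambda(v\wedge n)+\mathbf 1_{\{v\geq n\}}$ with
$\lambda=\eta/n$, where $0<\eta\leq1$. For $n\geq k^4$, we get
$\P(v_k\geq n)\geq(c\sqrt\eta-C\eta)\,k/\sqrt n$, and it remains to fix $\eta$
small enough.
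\end{proof}

\subsection{Proof of the isoperimetric bounds}

\begin{proof}[Proof of Proposition \ref{profile}]
For the lower bound, take $k=\lfloor\ell/2\rfloor\geq2$. By independence and
Lemma \ref{vk},
\[
\P(|A_k|\geq n)\geq1-\prod_{j=1}^{k-1}\Big(1-\frac{cj}{\sqrt n}\Big)
\geq c'\,\frac{\ell^2}{\sqrt n}
\]
for some constant $c'>0$.

For the upper bound, we may assume that $\ell$ is a positive integer. Set
\[
K=\min\{j\geq1:D_j>D_\ell+\ell\}.
\]
This is a stopping time for $(\ff_j)$, and $2K=\Lambda(D_\ell+\ell+1)$ by Lemma
\ref{dist}. We claim that every $A\in\kk$ with $|\partial A|\leq\ell$ is
contained in $A_K$. Let $d$ be the distance from $\rho$ to $\partial A$. If
$d\geq1$, then $\partial A$ contains a cycle surrounding $\rho$, so
$\Lambda(d)\leq\ell$. By Lemma \ref{dist}, $d\leq D_\ell$ in all cases. As $A$ is
simply connected, $\partial A$ is connected, and so its vertices are at distance
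at most $D_\ell+\ell<D_K$ from $\rho$. Thus $\partial A_K$ surrounds
$\partial A$, which proves the claim.

Let us bound the second moment of $K$. Let $\Lambda^*$ be the minimal length of a
separating cycle of the exterior of $A_\ell$ that stays at distance greater than
$\ell$ from $\partial A_\ell$. By Proposition \ref{explo}, $\Lambda^*$ is
independent of $D_\ell$. The vertices of $\partial A_\ell$ are at distances
between $D_\ell$ and $D_\ell+\ell$ from $\rho$. Consequently,
\[
2K=\Lambda(D_\ell+\ell+1)\leq\Lambda^*\leq\Lambda(D_\ell+2\ell+1).
\]
In particular, $\Lambda^*\leq\Lambda(6\ell)$ on the event $\{D_\ell<4\ell\}$.
This event has probability $\P(\Lambda(4\ell)>2\ell)\geq3/4$, by Lemma \ref{dist}
and \eqref{tails}. Using independence,
\[
3\,\E[K^2]\leq\tfrac34\,\E[(\Lambda^*)^2]
\leq\E\big[(\Lambda^*)^2\,\mathbf 1_{\{D_\ell<4\ell\}}\big]
\leq\E[\Lambda(6\ell)^2]\leq C\ell^2.
\]

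Finally, $|A_K|=\sum_{j\geq0}v_j\mathbf 1_{\{K>j\}}$, and $v_j$ is independent of
the event $\{K>j\}$. By Lemma \ref{vk},
\[
n\,\P(|A_K|\geq n)\leq\E[|A_K|\wedge n]
\leq\sum_{j\geq0}\P(K>j)\,\E[v_j\wedge n]
\leq C\sqrt n\;\E[K^2]\leq C\ell^2\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Suppose first that $\sum h(m)^{-2}<\infty$. Apply the upper bound of Proposition
\ref{profile} with $n=e^m$ and $\ell=e^{m/4}/h(m)$, and then the Borel--Cantelli
lemma. Almost surely, there exists $m_0$ such that, for $m\geq m_0$, every
$A\in\kk$ with $e^m\leq|A|<e^{m+1}$ satisfies
\[
|\partial A|>\frac{e^{m/4}}{h(m)}\geq e^{-1/4}\,\frac{|A|^{1/4}}{h(\log|A|)}.
\]
If $|A|<e^{m_0}$, the quantity in the infimum is at least $h(0)e^{-m_0/4}$. So
the infimum is positive.

Suppose now that $\sum h(m)^{-2}=\infty$. By Proposition \ref{profile},
$\P(|A_{2^{j+1}}|\geq2^{5j})\leq C2^{-j/2}$. Hence a.s.\ $|A_{k+1}|\leq k^5$ for
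all large $k$. Fix $N\geq1/h(0)$. The events
\[
E_k=\big\{v_k\geq\big(Nk\,h(5\log k)\big)^4\big\},\qquad k\geq1,
\]
are independent, and Lemma \ref{vk} gives
\[
\sum_{k\geq1}\P(E_k)\geq\frac{c}{N^2}\sum_{k\geq1}\frac{1}{k\,h(5\log k)^2}
=\infty.
\]
So infinitely many of them occur a.s. If $k$ is large and $E_k$ occurs, then
\[
\frac{|\partial A_{k+1}|}{|A_{k+1}|^{1/4}}\;h(\log|A_{k+1}|)
\leq\frac{2k+2}{Nk}\leq\frac4N.
\]
Letting $N\to\infty$ along the integers completes the proof.
\end{proof}

\section{Separating cycles in the Brownian plane}\label{sec:cont}

We denote the Brownian plane by $\mm$ and its root by $0$. We use the following
results of \cite{plane}. The space $\mm$ is a length space with compact closed
balls, and is homeomorphic to $\mathbb R^2$. It is the limit in distribution, for
the local Gromov--Hausdorff topology, of $\pp$ pointed at $\rho$ and equipped
with its graph distance divided by $n$.

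By Skorokhod's theorem, we may take copies $\pp^{(n)}$ of $\pp$ for which this
convergence holds a.s. We view them as metric graphs with edges of length $1/n$,
and embed them isometrically together with $\mm$ in a common space where the
roots and the balls converge. Distances and lengths in this section are the
rescaled ones. We need two standard properties of converging length spaces.
First, closed walks of bounded length that stay at a bounded distance from the
root converge uniformly, along a subsequence, to a closed curve of $\mm$, and
length is lower semicontinuous. Second, any curve of $\mm$ is a uniform limit of
walks, with prescribed converging endpoints, whose lengths converge to its
length.

Let $\Lambda_n(r)$ be $1/n$ times the variable $\Lambda(\lceil rn\rceil)$ of
$\pp^{(n)}$, and set $F(a)=1-(1+a)e^{-a}$. By \eqref{tails},
\begin{equation}\label{Ln}
\P(\Lambda_n(r)\leq a)\leq\frac{a^2}{r^2},\qquad
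\lim_{n\to\infty}\P(\Lambda_n(r)\leq a)=F(a/r).
\end{equation}
Fix $\ve\in(0,1)$, and let $\Omega_n$ be the event where
$\Lambda_n(2^{-j})>\ve4^{-j}$ for every $j\geq0$. By \eqref{Ln},
$\P(\Omega_n)\geq1-2\ve^2$. We write $w(\gamma)$ for the winding number of a
closed walk $\gamma$ of $\pp^{(n)}$ around the root vertex.

\begin{lemma}\label{winding}
Restrict $n$ to a subsequence along which $\Omega_n$ holds. Suppose that closed
walks $\gamma_n,\gamma_n'$ of $\pp^{(n)}$ converge uniformly to closed curves
that are freely homotopic in $\mm\setminus\{0\}$. Then $w(\gamma_n)=w(\gamma_n')$
for all large $n$.
\end{lemma}

\begin{proof}
Choose $j$ such that the homotopy stays at distance greater than $2^{2-j}$ from
$0$. On $\Omega_n$, a closed walk of length at most $\ve4^{-j}$ that stays at
distance at least $2^{-j}$ from the root has winding number zero. For large $n$,
the same holds for any closed walk of diameter at most $\ve4^{-j}/3$ that stays
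at distance at least $2^{1-j}$ from the root. Indeed, joining its vertices to one
of them by geodesics splits it into closed walks of the first kind.

Divide the domain of the homotopy by a grid whose cells have images of diameter
less than $\ve4^{-j}/4$. Approximate the images of the grid edges by walks, using
the arcs of $\gamma_n$ and $\gamma_n'$ for the two boundary circles. For large
$n$, each cell gives a closed walk with winding number zero. Summing over the
cells proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont} {\rm(i)}]
Fix $a>0$ and $r<r'<u$. Suppose that
$\Omega_n\cap\{\Lambda_n(r')\leq a<\Lambda_n(u)\}$ holds for infinitely many $n$.
For these $n$, let $\beta_n$ be a cycle achieving $\Lambda_n(r')$. It comes
within distance $u$ of the root. Along a subsequence, $\beta_n$ converges to a
closed curve $\beta$ of length at most $a$ that avoids the closed ball of radius
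$r$. As $w(\beta_n)=\pm1$, Lemma \ref{winding} shows that $\beta$ is not
contractible in $\mm\setminus\{0\}$. So its range separates $0$ from infinity. A
locally connected continuum that separates two points of the sphere contains a
Jordan curve separating them \cite[\S61]{Kur}. The length of this Jordan curve is
its one-dimensional Hausdorff measure, which is at most $a$. Thus $\LL(r)\leq a$.
By Fatou's lemma and \eqref{Ln},
\[
\P(\LL(r)\leq a)\geq F(a/r')-F(a/u)-2\ve^2.
\]
Letting $u\to\infty$, $r'\downarrow r$ and $\ve\to0$ gives
$\P(\LL(r)\leq a)\geq F(a/r)$.

Next, let $a'>a$, and suppose that
$\Omega_n\cap\{a<\Lambda_n(r)\leq a'<\Lambda_n(u)\}$ holds for infinitely many
$n$. As before, cycles $\beta_n$ achieving $\Lambda_n(r)$ converge along a
subsequence to a closed curve $\beta$ in $\mm\setminus\{0\}$. Assume that
$\LL(r)<a$, and let $\gamma$ be a Jordan curve of length less than $a$ that
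surrounds the closed ball of radius $r$. Approximate it by closed walks
$\gamma_n$. For large $n$, these have length less than $a$ and stay at distance
greater than $r$ from the root, so $w(\gamma_n)=0$. But $\gamma$ generates the
fundamental group of $\mm\setminus\{0\}$, and so $\beta$ is homotopic to
$\gamma^i$ for some $i\in\mathbb Z$. Lemma \ref{winding} then gives
$w(\beta_n)=i\,w(\gamma_n)=0$, a contradiction. Hence
\[
\P(\LL(r)\geq a)\geq F(a'/r)-F(a/r)-F(a'/u)-2\ve^2.
\]
Letting $u\to\infty$, then $a'\to\infty$ and $\ve\to0$, we get
$\P(\LL(r)<a)\leq F(a/r)$. Since $F$ is continuous, the two bounds prove (i).
\end{proof}

For part (ii), we recall some known facts. Let $O$ be the unbounded component of
the complement of the closed unit ball of $\mm$. Its boundary size $Z$ has the
Gamma law with shape $3/2$ and mean $1$ \cite{hull}. By \cite[Theorem 29]{LR},
the intrinsic metric of $O$ extends continuously to the closure of $O$, and the
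resulting space $\D$ is distributed as $\D_z$ given $Z=z$. The space $\D_z$ is
homeomorphic to the complement of an open disk in the plane, and has the law of
$\D_1$ with distances multiplied by $\sqrt z$ \cite{BMR,LR}.

\begin{proof}[Proof of Theorem \ref{cont} {\rm(ii)}]
Let $X$ be the infimum of the lengths of non-contractible loops of $\D$. We first
check that $X=\LL(1)$. Curves in $O$ have the same length in $\D$ and in $\mm$.
The inclusion of $\D$ into $\mm\setminus\{0\}$ is continuous, so a Jordan curve
surrounding the closed unit ball is non-contractible in $\D$. Thus
$X\leq\LL(1)$.

Conversely, take a non-contractible loop of $\D$ with finite length. Subdivide it
finely, move the subdivision points slightly into $O$, and join them by paths in
$O$ of nearly minimal length. The new loop is uniformly close to the old one,
hence non-contractible because $\D$ is a surface with boundary. Its length
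exceeds that of the old one by an arbitrarily small amount. Since $O$ is an open
annulus around $0$, the new loop has nonzero winding number around $0$. As in the
proof of (i), its range contains a Jordan curve surrounding the ball. Thus
$\LL(1)\leq X$.

It follows that $\LL(1)$ is distributed as $\sqrt Z\,X_1$, with $X_1$ independent
of $Z$. For $t\geq0$, part (i) and the duplication formula give
\[
\E[\LL(1)^{2t}]=\Gamma(2+2t)=4^t\,\Gamma(1+t)\,
\frac{\Gamma(\frac32+t)}{\Gamma(\frac32)},\qquad
\E[Z^t]=\Big(\frac23\Big)^t\,\frac{\Gamma(\frac32+t)}{\Gamma(\frac32)}.
\]
Therefore $\E[X_1^{2t}]=6^t\,\Gamma(1+t)$, and $X_1^2$ is exponential with mean
$6$. The result for general $z$ follows by scaling.
\end{proof}

\section*{Appendix. Proof of Lemma \ref{layers}}

We treat both rules together and write $y=y(s)$. The face $f_0$ has $q$ black
corners and the hole has $p$. Hence $\frac pqE(q,p)$ is the total weight of
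layers in which the root has been moved from $f_0$ to a black corner of the hole.
We count these layers with weight $1/12$ per inner face and $\sqrt y$ per step of
the contour of $f_0$.

\medskip
\noindent\emph{Reduction.} If the contour of $f_0$ visits a marked vertex $a$
twice, these two corners split the layer into two parts that share only $a$. One
part does not contain the hole, and it is a quadrangulation with a boundary.
Erasing all maximal parts of this form leaves a \emph{reduced} layer, in which
every marked vertex has exactly one corner in $f_0$. Conversely, each layer is
obtained in a unique way from a reduced layer by grafting an arbitrary finite
quadrangulation with a boundary into each marked corner of $f_0$. By \eqref{W},
we may therefore count reduced layers only, with an extra weight $W$ per marked
vertex.

\medskip
\noindent\emph{Cells.} In a reduced layer, call \emph{spoke} an edge that joins a
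vertex of the hole to a marked vertex. There is at least one spoke, and the
spokes are cyclically ordered around the hole. Choose a point $o$ inside $f_0$,
and extend each spoke to $o$ through the unique corner of $f_0$ at its marked
end. Cutting along these paths splits the layer into \emph{cells}, one for each
pair of consecutive spokes $va$ and $v'a'$. Here $v,v'$ are on the hole and
$a,a'$ are marked. The cell contains an arc of the hole from $v$ to $v'$, of
length $j\geq0$, and a segment $\sigma$ of the contour of $f_0$ from $a$ to $a'$,
possibly of length $0$. After cutting, the marked vertices along $\sigma$ are
distinct. We give to the cell the weights of its inner faces, of the steps of
$\sigma$, and of all marked vertices of $\sigma$ except the last one. The weight
of the layer is then the product of the weights of its cells.

No other edge of the cell is incident to the arc, so a single face of the layer
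runs along $av$, the arc, and $v'a'$. If it is an inner face, then $j\leq2$.
There are four kinds of cells.

\begin{itemize}
\item[(0)] The face is an inner face and $j=0$. Removing it leaves a
quadrangulation with a boundary, whose contour consists of a path of length $2$
followed by $\sigma$. The only constraint on this map is that the marked vertices
along $\sigma$ are distinct. Let $U$ be the total weight of these maps. Grafting
arbitrary maps at all marked vertices of $\sigma$, including the last one,
removes the constraint, and produces every quadrangulation with half-perimeter at
least $1$ exactly once. Hence $WU=\sum_{i\geq0}W_{i+1}y^i=(W-1)/y$, and \eqref{W}
gives
\[
U=\frac{2(1+s)(2-s)}{3-s}.
\]
The total weight of these cells is $U/12$.

\item[(1)] The face is an inner face and $j=1$. Then $a$ and $a'$ have different
colors, which is possible only under rule II. The same argument applies, with a
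path of length $1$ and a segment $\sigma$ of odd length. The total weight is
$\frac{1}{12W}\sum_{i\geq0}W_{i+1}y^{i+1/2}=\sqrt y\,U/12$.

\item[(2)] The face is an inner face and $j=2$. Then $a=a'$, the segment $\sigma$
has length $0$, and the cell is reduced to this face. Its weight is $1/12$.

\item[(3)] The face is $f_0$. Since no marked vertex lies on the hole, this is
possible only under rule I, with $j=0$ and $v$ white. Then $\sigma$ is the path
$ava'$, and the weight is $yW$.
\end{itemize}

Under rule I, all spokes start from white vertices of the hole. Subject to this
condition, any cyclic arrangement of the allowed cells whose arcs cover the hole
can be glued along the spokes. The result is a reduced layer with the given
cells, unless all segments $\sigma$ have length $0$. The exceptional arrangements
form the constant term in $y$. It remains to show that the total weight of all
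arrangements is $G_p(s)$.

\medskip
\noindent\emph{Rule I.} Each of the $p$ black vertices of the hole is the middle
of a cell of kind (2). At each of the $p$ white vertices there is an arbitrary
finite sequence of cells of kinds (0) and (3). We have
\[
12-U=\frac{2(16-7s+s^2)}{3-s},\qquad 12\,yW=\frac{2s(3-s)}{1+s},\qquad
12-U-12\,yW=\frac{32}{(1+s)(3-s)}>0.
\]
So the geometric series converge, and the total weight is
\[
\Big(\frac{1}{12-U-12\,yW}\Big)^p=\Big(\frac{(1+s)(3-s)}{32}\Big)^p
=y\Big(\frac{1+s}{3-s}\Big)^p.
\]

\noindent\emph{Rule II.} The cells of kinds (1) and (2) tile the hole, a rooted
cycle of length $2p$, by arcs of lengths $1$ and $2$. Each of them is preceded by
an arbitrary finite sequence of cells of kind (0). The two types of arcs thus
have respective weights
\[
\alpha=\frac{\sqrt y\,U}{12-U},\qquad\beta=\frac{1}{12-U}.
\]
The total weight of tilings is the trace of
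$\big(\begin{smallmatrix}\alpha&\beta\\1&0\end{smallmatrix}\big)^{2p}$, that is,
$\lambda_1^{2p}+\lambda_2^{2p}$, where $\lambda_1,\lambda_2$ are the roots of
$\lambda^2=\alpha\lambda+\beta$. The reciprocals of these roots have sum and
product
\[
-\frac\alpha\beta=-\frac{\sqrt{2s}\,(2-s)}{3-s},\qquad
-\frac1\beta=-\frac{2(16-7s+s^2)}{3-s}.
\]
By the identities following \eqref{mpm}, the two numbers $\sqrt2\,(m_-+1/m_-)$
and $-\sqrt2\,(m_++1/m_+)$ have the same sum and product. Since
\[
y(m^{-2})=\frac{1}{2\,(m+1/m)^2},
\]
we conclude that $\lambda_1^2$ and $\lambda_2^2$ are equal to $y(s_-)$ and
$y(s_+)$, in some order. This completes the proof.\hfill$\square$

\end{document}
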